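\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uW}{\underline{W}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of uniform boundary estimates\\ for a fully nonlinear Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Li and Nguyen proved that the Dirichlet problem for a fully nonlinear Yamabe equation has a smooth solution whenever it has a subsolution, with a $C^2$ bound that is uniform along a family of equations joining it to the semilinear Yamabe equation. We give a short proof of this theorem. A single argument bounds the double normal derivative for all cones and all operators, and the uniformity comes from an elementary compactness lemma. All estimates up to second order are proved in full.
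\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$, $n\ge3$, is a smooth, compact, connected Riemannian manifold whose boundary $\partial M$ is smooth and non-empty. Its Schouten tensor is
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{\mathrm{Scal}_g}{2(n-1)}\,g\Big),
\]
and that of a conformal metric $e^{-2u}g$ is
\[
W[u]=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g+A_g .
\]
Prescribing the boundary metric and a symmetric function of the eigenvalues of this tensor leads to a Dirichlet problem for $u$.

The symmetric functions we allow are those of Caffarelli, Nirenberg and Spruck \cite{CNS}. Write $\sigma_1(\lambda)=\sum_i\lambda_i$ and $\one=(1,\dots,1)$. We fix an open convex symmetric cone $\Gamma\subset\{\sigma_1>0\}\subset\RR^n$, with vertex at the origin and containing the positive cone, and a symmetric function $f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ such that
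\begin{align}
&f>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma,\tag{f1}\label{f1}\\
&\partial f/\partial\lambda_i>0\text{ in }\Gamma\text{ for all }i,\tag{f2}\\
&f\text{ is concave},\tag{f3}\\
&f\text{ is homogeneous of degree one}.\tag{f4}\label{f4}
\end{align}
For $t\in[0,1]$ set
\[
f_t(\lambda)=f\big(t\lambda+(1-t)\sigma_1(\lambda)\one\big),\qquad
\Gamma_t=\{\lambda: t\lambda+(1-t)\sigma_1(\lambda)\one\in\Gamma\}.
\]
Given $\varphi\in C^\infty(\partial M)$ and a positive $\psi(x,z)\in C^\infty(M\times\RR)$ with $\psi_z\le0$, we study
\begin{equation}\label{eqn}
f_t(\lambda(W[u]))=\psi(x,u)\ \text{ in }M,\qquad u=\varphi\ \text{ on }\partial M,
\end{equation}
where $\lambda(W[u])$ are the eigenvalues with respect to $g$. Solutions are required to be \emph{admissible}, that is, $\lambda(W[u])\in\Gamma_t$ on $M$. A function $\uu$ is a \emph{subsolution} if $\uu=\varphi$ on $\partial M$ and
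\[
\lambda(W[\uu])\in\Gamma,\qquad f(\lambda(W[\uu]))\ge\psi(x,\uu)\quad\text{in }M .
\]
Averaging over permutations gives $f(\sigma_1(\lambda)\one)\ge nf(\lambda)$ for $\lambda\in\Gamma$. Hence $\Gamma\subset\Gamma_t$ and $f_t\ge f$ on $\Gamma$, and the same $\uu$ serves for every $t$.

Under a subsolution hypothesis, Schn\"urer \cite{Sch} treated the determinant, and Guan \cite{Guan07} treated operators that are unbounded in each eigenvalue; see also Guan and Jiao \cite{GJ}. Li and Nguyen \cite{LN} solved \eqref{eqn} for $t<1$ and obtained in the limit $t\to1$ a solution that is Lipschitz on $M$ and smooth in the interior. Dong, Li and Nguyen then proved the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{DLN}}]\label{thm}
Let $(M,g)$, $(f,\Gamma)$, $\psi$ and $\varphi$ be as above, and let $\uu\in C^4(M)$ be a subsolution. For each $t\in[0,1]$, problem \eqref{eqn} has a solution $u_t\in C^\infty(M)$ with $u_t\ge\uu$, and
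\[
\sup_{t\in[0,1]}\sup_M\big(|u_t|+|\nabla u_t|+|\nabla^2u_t|\big)\le C
\]
for a constant $C$ determined by $\uu$, $(M,g)$, $(f,\Gamma)$, $\psi$ and $\varphi$.
\end{theorem}

The purpose of this note is to give a simpler proof. The main difficulty is the double normal derivative on $\partial M$. In \cite{DLN} it is first bounded by $C/(1-t)$, using the special form of $\Gamma_t$. Three cases are then distinguished, according to whether $(0,\dots,0,1)\in\Gamma$ and whether $f(\lambda',r)$ stays bounded as $r\to\infty$. They require two further barrier arguments, one for the distance to the boundary of the projected cone and one for the possibly non-smooth limit $f(\lambda',\infty)$. We need none of these steps.

We work with a right-hand side that does not depend on the unknown:
\begin{equation}\label{aux}
\begin{gathered}
f_t(\lambda(W[u]))=h\ \text{ in }M,\qquad u=\varphi\ \text{ on }\partial M,\\
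\text{where }h\in C^2(M)\text{ and }0<h\le f_t(\lambda(W[\uu])).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop}
Let $t\in[0,1]$, let $u\in C^3(M)$ be an admissible solution of \eqref{aux}, and suppose that
\begin{equation}\label{Lambda}
\|h\|_{C^1(M)}+\|h\|_{C^2(\partial M)}+\max_{\partial M}h^{-1}\le\Lambda .
\end{equation}
Then $|\nabla^2u|\le C$ on $\partial M$, with $C$ determined by $\Lambda$, $\uu$, $(M,g)$ and $(f,\Gamma)$.
\end{proposition}

Here is the idea. Let $W'$ be the tangential block of $W[u]$ along $\partial M$. Take the \emph{least} constant $R$, above a fixed threshold, such that the block diagonal matrix $W'\oplus R$ satisfies $f_t\ge h$ on all of $\partial M$. At a point $x_0$ of equality we have $R\le W_{nn}(x_0)$. Concavity turns this contact into a one-sided bound for the normal derivative of $u$, attained at $x_0$. The barrier used for the mixed derivatives then bounds $W_{nn}(x_0)$, and hence $R$. After that, the pairs $(t,W'\oplus R)$ lie in a compact set on which the operator is strictly elliptic, and this bounds $W_{nn}$ everywhere on $\partial M$. The behaviour of $f_t$ at infinity never enters.

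This is a variant of the method of Trudinger \cite{Tr}, who linearizes a concave function of the tangential Hessian at an extremal boundary point; see also \cite{Guan14,Guan23}. The closest version we know is that of Jiang and Trudinger \cite{JT}, for a single augmented Hessian equation in a Euclidean domain. They minimize $f(\lambda(W'),R)-h$ for a sufficiently large $R$, and then argue according to the size of the minimum. Our change is to let the contact condition select $R$. From \cite{JT} we also take the exponential barrier built on a strict subsolution near $\partial M$, and the linearization of the gradient term in the normal direction. The use of the squared tangential gradient in the barrier follows Guan \cite{Guan07,Guan14}, but we replace his eigenvalue inequalities by a remark on the trace of a symmetric matrix. The global estimates use standard test functions, as in \cite{Chen,Guan07,LL}, and existence follows from the classical monotone iteration. Two recent papers treat related equations without gradient terms. Pidaparthy and Rubinstein \cite{PR} give a geometric form of Trudinger's method for constant coefficient equations, and Yuan \cite{Yuan} approximates unbounded Hessian operators by families similar to $f_t$.

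Section \ref{sec2} contains the compactness lemma, the $C^1$ estimate and the barrier. Proposition \ref{prop} is proved in Section \ref{sec3}, and Theorem \ref{thm} in Section \ref{sec4}. Apart from basic properties of functions of eigenvalues, we quote only linear elliptic theory and the Evans--Krylov theorem.

\section{Notation and preliminary estimates}\label{sec2}

\subsection{Some facts on the operators}

Let $\cS$ be the space of symmetric $n\times n$ matrices. We identify symmetric $2$-tensors with matrices by means of orthonormal frames. Repeated indices are summed, Latin ones from $1$ to $n$ and Greek ones from $1$ to $n-1$. For $B\in\cS$ put $F_t(B)=f_t(\lambda(B))$ if $\lambda(B)\in\Gamma_t$, in which case we call $B$ admissible, and put $F_t(B)=0$ otherwise. Then $F_t(B)=F_1(tB+(1-t)(\tr B)I)$. This formula, \eqref{f1}--\eqref{f4} and \cite[Section 3]{CNS} give the following.
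\begin{itemize}
\item[(F1)] The function $(t,B)\mapsto F_t(B)$ is continuous on $[0,1]\times\cS$ and invariant under orthogonal conjugation of $B$.
\item[(F2)] For each $t$, the admissible matrices form an open convex cone in $\{\tr B>0\}$ that contains the positive definite matrices. On this cone $F_t$ is positive, smooth, concave and homogeneous of degree one. Its derivative $(F_t^{ij}(B))$ is positive definite and commutes with $B$.
\end{itemize}
In particular $F_t$ is non-decreasing on $\cS$, and $F_t(B+S)>F_t(B)$ if $B$ is admissible and $0\ne S\ge0$. For admissible $B$ and $\tilde B$, concavity and homogeneity give
\begin{equation}\label{support}
F_t^{ij}(B)\tilde B_{ij}\ge F_t(\tilde B),\quad\text{with equality if }\tilde B=B .
\end{equation}
Taking $\tilde B=I$, we find
\begin{equation}\label{trace}
F_t^{ii}(B)\ge f(\one)>0 .
\end{equation}
Write $B'=(B_{\alpha\beta})$, and let $B'\oplus r$ be the block diagonal matrix with blocks $B'$ and $r\in\RR$. The matrix $B'\oplus B_{nn}$ is the average of $B$ and its conjugate by $\mathrm{diag}(1,\dots,1,-1)$. Therefore
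\begin{equation}\label{pinch}
F_t(B'\oplus B_{nn})\ge F_t(B).
\end{equation}

The next lemma is what makes the boundary estimate uniform in $t$.

\begin{lemma}\label{lem:cpt}
For every $N\ge1$ there is $\theta>0$, depending only on $N$ and $(f,\Gamma)$, such that
\[
F_t(B+\xi\otimes\xi-\theta I)>F_t(B)
\]
whenever $t\in[0,1]$, $|\xi|=1$, $|B|\le N$ and $F_t(B)\ge1/N$.
\end{lemma}

\begin{proof}
These triples $(t,\xi,B)$ form a compact set. The difference of the two sides is continuous in $(t,\xi,B,\theta)$, and it is positive on this set when $\theta=0$.
\end{proof}

Write $\uW=W[\uu]$. Since $F_t(\uW)\ge F_1(\uW)>0$ on $M$, we may fix $\theta>0$, once and for all, so that
\begin{equation}\label{theta}
F_t(\uW+\xi\otimes\xi-\theta I)>F_t(\uW)\quad\text{on $M$, for all }t\in[0,1],\ |\xi|=1 .
\end{equation}

\subsection{The linearized operator and the $C^1$ estimate}

Fix $t$. For an admissible $u\in C^2(M)$ let $W=W[u]$, $F^{ij}=F_t^{ij}(W)$ and $\cT=F^{ii}$. Subscripts on functions denote covariant derivatives. The linearized operator is
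\[
\cL=F^{ij}\nabla_{ij}+\big(2F^{ik}u_i-\cT u_k\big)\nabla_k ,
\]
and we let it act on tensors as well as on functions. For any $w\in C^2$, with $\phi=w-u$,
\[
F^{ij}(W[w]-W)_{ij}=\cL\phi+F^{ij}\phi_i\phi_j-\tfrac12|\nabla\phi|^2\cT .
\]
Equivalently,
\begin{equation}\label{exp}
\cL e^{w-u}=e^{w-u}\Big(F^{ij}W_{ij}[w]-F_t(W)+\tfrac12|\nabla(w-u)|^2\,\cT\Big).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $u,w\in C^2(M)$ be admissible, with $F_t(W[w])\ge F_t(W[u])$ in $M$ and $w=u$ on $\partial M$. Then $w\le u$.
\end{lemma}

\begin{proof}
By \eqref{support} and \eqref{exp}, $\cL e^{w-u}\ge0$. Apply the maximum principle.
\end{proof}

From now until the end of Section \ref{sec3}, $u$ and $h$ are as in Proposition \ref{prop}. The letters $C_0,c_0$ denote positive constants depending only on $\uu$, $(M,g)$ and $(f,\Gamma)$. The letters $C,c$ and the symbol $O(\cdot)$ may also depend on $\Lambda$. No constant depends on $t$. By \eqref{trace}, $1+h\le C_0\cT$.

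Differentiating the equation gives $F^{ij}\nabla_kW_{ij}=h_k$. After commuting derivatives, this becomes
\begin{equation}\label{diff}
|\cL\nabla u-\nabla h|\le C_0(1+|\nabla u|)\cT .
\end{equation}
Consequently, with $H=1+\max_M|\nabla h|$,
\begin{equation}\label{gradsq}
\cL|\nabla u|^2\ge2F^{ij}u_{ik}u_{jk}-C_0(H^2+|\nabla u|^2)\cT .
\end{equation}
Let $\bar u$ solve $\Delta\bar u=-\tr A_g$ in $M$ with $\bar u=\varphi$ on $\partial M$.

\begin{lemma}\label{lem:C1}
We have $\uu\le u\le\bar u$ and $|\nabla u|^2\le C_0(1+\max_M|\nabla h|)$ on $M$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:comp} gives $u\ge\uu$. Since $\tr W>0$, we have
\begin{equation}\label{lap}
\Delta u>\tfrac{n-2}2|\nabla u|^2-\tr A_g\ge-\tr A_g ,
\end{equation}
so $u\le\bar u$. It follows that $|u|\le C_0$ on $M$ and $|\nabla u|\le C_0$ on $\partial M$.

Taking $w=0$ in \eqref{exp} gives $\cL e^{-u}\ge(c_0|\nabla u|^2-C_0)\cT$. By \eqref{gradsq}, for a large constant $K_0$ of the same kind as $C_0$,
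\[
\cL\big(|\nabla u|^2+K_0He^{-u}\big)\ge\big(H|\nabla u|^2-C_0H^2\big)\cT .
\]
Hence $|\nabla u|^2\le C_0H$ at a maximum point of $|\nabla u|^2+K_0He^{-u}$, whether that point is interior or on $\partial M$. The maximum is therefore at most $C_0H$.
\end{proof}

\subsection{A barrier near the boundary}

Let $d$ be the distance to $\partial M$. We work in a collar $M_\delta=\{d\le\delta\}$ on which $d$ is smooth, and set $\nu=\nabla d$. An orthonormal frame is \emph{adapted} if $e_n=\nu$. We cover the collar by finitely many fixed adapted frames. Put
\[
v=u-\uu .
\]
The following lemma will control both the mixed and the double normal derivatives.

\begin{lemma}\label{lem:barrier}
Let $X$ be a section of $TM|_{\partial M}$ and $\chi$ a function on $\partial M$, both of $C^2$ norm at most $N$. If $Xv\le\chi$ on $\partial M$, with equality at $x_0$, then
\[
\nabla^2v(\nu,X)\le CN\quad\text{at }x_0 .
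\]
\end{lemma}

\begin{proof}
By scaling, we may take $N=1$.

\emph{Step 1: first derivatives.} The quantity $Q=F^{ij}W_{i\alpha}W_{j\alpha}\ge0$ does not depend on the adapted frame. Let $\mathbf F=(F^{ij})$ and $P=\mathbf FW$. Since $\mathbf F^2\le\cT\mathbf F$, we have $\sum_\alpha|Pe_\alpha|^2\le\cT Q$, which bounds the first $n-1$ columns of $P$. By (F2) and \eqref{support}, $P$ is symmetric with trace $h$. This bounds the last column too, so $|P|\le C(\cT+\sqrt{\cT Q})$. For a vector field $Y$ with $\|Y\|_{C^2}\le C$, \eqref{diff} and Lemma \ref{lem:C1} now give
\begin{equation}\label{LY}
\cL(Yv)=\langle\cL\nabla v,Y\rangle+2F^{ij}v_{ik}\nabla_jY^k+\langle\nabla v,\cL Y\rangle
=O\big(\cT+\sqrt{\cT Q}\big).
\end{equation}
Let $q=|\nabla v|^2-(\nu v)^2=\sum_\alpha(e_\alpha v)^2$. As $\nabla_i(e_\alpha v)=W_{i\alpha}+O(1)$, \eqref{LY} yields
\begin{equation}\label{Lq}
\cL q\ge Q-C\big(\cT+\sqrt{\cT Q}\big)\ge\tfrac12Q-C\cT .
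\end{equation}

\emph{Step 2: the barrier.} Let $w=\uu-\delta d+\frac12d^2$. On $M_\delta$ we have $W[w]=\uW+\nu\otimes\nu+O(\delta)$. Fix $\delta$ so small that the error is at least $-\frac\theta2I$. Then \eqref{support} and \eqref{theta} give $F^{ij}W_{ij}[w]\ge h+\frac\theta2\cT$, and so $\cL e^{w-u}\ge c\cT$ by \eqref{exp}. Moreover $u-w\ge\delta^2/2$ on $\{d=\delta\}$. In view of \eqref{Lq}, for a large constant $K\le C$ the function
\[
\Phi=K(1-e^{w-u})-q
\]
satisfies
\[
\cL\Phi\le-\tfrac12(\cT+Q)\ \text{ in }M_\delta,\qquad \Phi\ge1\ \text{ on }\{d=\delta\}.
\]
On $\partial M$ both $q$ and $\nabla q$ vanish. Hence $\Phi=0$ and $\nu\Phi=K(\nu v+\delta)\le C$ there.

\emph{Step 3: comparison.} Extend $X$ and $\chi$ to $M_\delta$ so that they are parallel along the normal geodesics, and let $\zeta=Xv-\chi$. Then $\zeta\le0$ on $\partial M$ and $\zeta\le C$ on $M_\delta$, while $|\cL\zeta|\le C(\cT+Q)$ by \eqref{LY}. The maximum principle gives $\zeta\le C\Phi$ in $M_\delta$. Both sides vanish at $x_0$, so at that point $\nabla^2v(\nu,X)=\nu\zeta\le C$.
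\end{proof}

\section{Boundary estimates for second derivatives}\label{sec3}

All matrices in this section are written in adapted frames. On $\partial M$ put $s=\nu v$. By Lemma \ref{lem:C1}, $0\le s\le C$.

\subsection{Tangential and mixed derivatives}

\begin{lemma}\label{lem:mixed}
On $\partial M$ we have $|W_{ij}|\le C$ for $(i,j)\ne(n,n)$.
\end{lemma}

\begin{proof}
Since $v=0$ on $\partial M$, we have there $\nabla v=s\nu$ and $v_{\alpha\beta}=-s\langle\nabla_{e_\alpha}e_\beta,\nu\rangle$. Thus
\begin{equation}\label{tang}
W_{\alpha\beta}=\uW_{\alpha\beta}-s\,b_{\alpha\beta}-\tfrac12s^2\delta_{\alpha\beta},
\qquad b_{\alpha\beta}:=\langle\nabla_{e_\alpha}e_\beta,\nu\rangle+(\nu\uu)\delta_{\alpha\beta},
\end{equation}
and $W'$ is bounded. If $X$ is tangent to $\partial M$, then $Xv=0$ on $\partial M$. Lemma \ref{lem:barrier}, applied to $\pm X$ with $\chi=0$, therefore bounds $|W_{\alpha n}|$.
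\end{proof}

\subsection{The double normal derivative}

\begin{lemma}\label{lem:level}
There is a number $R$ with $|R|\le C$ such that $F_t(W'\oplus R)\ge h$ on $\partial M$.
\end{lemma}

\begin{proof}
Let $R_0=1+\max_{\partial M}\uW_{nn}$, and let $R$ be the least number in $[R_0,\infty)$ such that
\begin{equation}\label{defR}
F_t(W'\oplus R)\ge h\quad\text{on }\partial M .
\end{equation}
It exists because the condition is closed and, by \eqref{pinch}, holds for all $R\ge\max_{\partial M}W_{nn}$. We may assume that $R>R_0$. By minimality, equality then holds in \eqref{defR} at some $x_0\in\partial M$. Since $F_t(W'\oplus W_{nn})\ge h$, strict monotonicity gives
\[
R\le W_{nn}(x_0).
\]
It remains to show that $v_{nn}(x_0)\le C$.

Write the derivative of $F_t$ at $W'(x_0)\oplus R$ as $\tau(a^{ij})$, where $(a^{ij})$ is a constant positive definite matrix of trace one. By \eqref{trace}, $\tau\ge f(\one)$. On the part of $\partial M$ covered by our frame at $x_0$, \eqref{support} and \eqref{defR} give
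\[
a^{\alpha\beta}W_{\alpha\beta}+a^{nn}R\ge h/\tau,\quad\text{with equality at }x_0 .
\]
By \eqref{tang}, this says that
\begin{equation}\label{quad}
ps+\gamma s^2\le\chi_0,\quad\text{with equality at }x_0,
\end{equation}
where
\[
p=a^{\alpha\beta}b_{\alpha\beta},\qquad
\gamma=\tfrac12a^{\alpha\alpha}\in(0,\tfrac12),\qquad
\chi_0=a^{\alpha\beta}\uW_{\alpha\beta}+a^{nn}R-h/\tau .
\]
We need two facts about these functions.

First, $p$ and $\chi_0$ have $C^2$ norm at most $C$. This is clear for $p$ and for $\chi_0-a^{nn}R$, by \eqref{Lambda} and since $\uu\in C^4$. The constant $a^{nn}R$ is then bounded by the equality in \eqref{quad}.

Second, $\chi_0\ge\theta$. Indeed, $R\ge\uW_{nn}+1$, so \eqref{pinch} and \eqref{theta} give
\[
F_t\big((\uW'\oplus R)-\theta I\big)\ge F_t(\uW+\nu\otimes\nu-\theta I)>h .
\]
Now \eqref{support} yields $\tau(a^{\alpha\beta}\uW_{\alpha\beta}+a^{nn}R-\theta)\ge h$, as claimed.

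Let $s_0=s(x_0)$ and $\kappa=p+2\gamma s_0$. Inserting $s^2\ge2s_0s-s_0^2$ into \eqref{quad}, we obtain
\[
\kappa s\le\chi_0+\gamma s_0^2,\quad\text{with equality at }x_0 .
\]
In particular $\kappa(x_0)s_0\ge\theta$. As $0\le s_0\le C$, we get $\kappa(x_0)\ge c$. Choose a cutoff $\eta\ge0$ on $\partial M$, supported in the domain of the frame, with $\eta(x_0)=1$ and $\|\eta\|_{C^2}\le C$. Lemma \ref{lem:barrier} with $X=\eta\kappa\nu$ and $\chi=\eta(\chi_0+\gamma s_0^2)$ gives $\kappa(x_0)v_{nn}(x_0)\le C$. Hence $v_{nn}(x_0)\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{lem:mixed} and $\tr W>0$, it suffices to bound $W_{nn}$ from above. Fix a point of $\partial M$ and let $B=W'\oplus R$, with $R$ from Lemma \ref{lem:level}. Then $|B|\le C$ and $F_t(B)\ge h\ge1/\Lambda$. Lemma \ref{lem:cpt} provides $\theta_1\ge c$ such that
\[
F_t(B+\nu\otimes\nu-\theta_1I)>h=F_t(W).
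\]
Since $F_t$ is non-decreasing, the matrix
\[
W-(B+\nu\otimes\nu-\theta_1I)=
\begin{pmatrix}\theta_1I_{n-1}&(W_{\alpha n})\\ (W_{n\beta})&W_{nn}-R-1+\theta_1\end{pmatrix}
\]
is not positive semi-definite. The Schur complement of its upper left block is therefore negative, and so
\[
W_{nn}\le R+1+\theta_1^{-1}\sum_\alpha W_{\alpha n}^2\le C .\qedhere
\]
\end{proof}

\section{Existence of smooth solutions}\label{sec4}

We first pass from the boundary to all of $M$.

\begin{lemma}\label{lem:C2}
In the setting of Proposition \ref{prop}, suppose that $u\in C^4(M)$. Then $|\nabla^2u|^2\le C(1+\max_M|\nabla^2h|)$ on $M$.
\end{lemma}

\begin{proof}
By \eqref{lap}, an upper bound for $\nabla^2u$ suffices. Let $\nabla^2u(\xi,\xi)+|\nabla u|^2$ attain its maximum over unit vectors $\xi\in TM$ at $e_1\in T_xM$, and put $\mu=u_{11}(x)$. By Proposition \ref{prop} we may assume that $x$ is an interior point and $\mu\ge1$. Then $|\nabla^2u(x)|\le C\mu$ by \eqref{lap}. Extend $e_1$ by parallel transport along the geodesics issuing from $x$.

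Differentiating the equation twice and using concavity, we get $F^{ij}\nabla_{11}W_{ij}\ge h_{11}$. After commuting derivatives, this gives at $x$
\[
\cL u_{11}\ge h_{11}-2F^{ij}u_{1i}u_{1j}+\cT\sum_ku_{1k}^2-C\mu\cT .
\]
Adding \eqref{gradsq} removes the second term on the right, and we find
\[
0\ge\cL(u_{11}+|\nabla u|^2)\ge\big(\mu^2-C\mu-C|\nabla^2h|\big)\cT .
\]
Thus $\mu^2\le C(1+\max_M|\nabla^2h|)$.
\end{proof}

We use two standard regularity results, for a fixed $t$; see \cite{Evans,Krylov} and \cite[Chapters 6 and 17]{GT}.
\begin{itemize}
\item[(EK)] \emph{Evans--Krylov.} Let $u\in C^4(M)$ be an admissible solution of \eqref{aux} with $\|u\|_{C^2(M)}+\|h\|_{C^2(M)}+\max_Mh^{-1}\le N$. Then $W[u]$ stays in a compact set of admissible matrices, on which $F_t$ is concave and uniformly elliptic. Hence $\|u\|_{C^{2,\alpha}(M)}\le N'$, where $\alpha\in(0,1)$ and $N'$ depend only on $N$, $(M,g)$, $F_t$ and $\varphi$.
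\item[(S)] \emph{Schauder.} If $u\in C^{2,\alpha}(M)$ is admissible, $u=\varphi$ on $\partial M$, and $F_t(W[u])\in C^{k,\beta}(M)$ with $k\ge1$ and $0<\beta<1$, then $u\in C^{k+2,\beta}(M)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $t\in[0,1]$, and let $\cH=\{h\in C^3(M):0<h\le F_t(\uW)\}$.

\emph{Step 1: problem \eqref{aux} has an admissible solution in $C^4(M)$ for every $h\in\cH$.} Let $\cI\subset C^{0,1/2}(M)$ be the image, under $u\mapsto F_t(W[u])$, of the admissible functions in $C^{2,1/2}(M)$ with boundary value $\varphi$. The derivative of this map is $\cL$. It has no zeroth order term, so it is invertible under Dirichlet conditions, and $\cI$ is open. As $\cI$ contains $F_t(\uW)$, it contains smooth approximations of $F_t(\uW)-\varepsilon$ for small $\varepsilon>0$. Hence $\cI$ meets $\cH$.

By (S), solutions with $h\in\cH$ belong to $C^4(M)$. Lemmas \ref{lem:C1} and \ref{lem:C2}, with (EK) and (S), then show that $\cI\cap\cH$ is relatively closed in $\cH$ for the $C^3$ topology. It is also relatively open, and $\cH$ is convex. Therefore $\cH\subset\cI$.

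\emph{Step 2: iteration.} Put $u^0=\uu$, and let $u^{j+1}\in C^4(M)$ solve \eqref{aux} with right-hand side $h^j=\psi(\cdot,u^j)$. This is possible at each stage: $u^j\ge\uu$ and $\psi_z\le0$ imply $h^j\in\cH$, and then $\uu\le u^{j+1}\le\bar u$ by Lemma \ref{lem:C1}. If $u^j\ge u^{j-1}$, then $h^j\le h^{j-1}$, and $u^{j+1}\ge u^j$ by Lemma \ref{lem:comp}. So the sequence $u^j$ is non-decreasing.

In the rest of the proof, $C$ depends only on the data listed in the theorem. Let
\[
m_j=1+\max_M|\nabla u^j|,\qquad \ell_j=1+\max_M|\nabla^2u^j| .
\]
Since $|\nabla h^j|\le Cm_j$, Lemma \ref{lem:C1} gives $m_{j+1}^2\le Cm_j$. By induction $m_j\le\max(C,m_0)$. As $h^j=\psi(\cdot,\varphi)$ on $\partial M$, \eqref{Lambda} now holds for all $h^j$ with one constant $\Lambda$, independent of $t$. Also $|\nabla^2h^j|\le C\ell_j$, so Lemma \ref{lem:C2} gives $\ell_{j+1}^2\le C\ell_j$, and $\ell_j\le\max(C,\ell_0)$. We have shown that
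\[
\|u^j\|_{C^2(M)}\le C\quad\text{for all $j$ and $t$.}
\]
Moreover $h^j\ge\psi(\cdot,\bar u)>0$. By (EK), the monotone sequence $u^j$ is bounded in $C^{2,\alpha}(M)$, so it converges in $C^2(M)$ to some $u_t\in C^{2,\alpha}(M)$. The limit satisfies $u_t\ge\uu$, $\|u_t\|_{C^2(M)}\le C$, $u_t=\varphi$ on $\partial M$, and $F_t(W[u_t])=\psi(\cdot,u_t)>0$. It is thus an admissible solution of \eqref{eqn}, and it is smooth by repeated use of (S).
\end{proof}

\begin{remark}
The same bound holds for every admissible solution $u\in C^3(M)$ of \eqref{eqn} with $u\ge\uu$. Such a solution is smooth by (S), and Lemmas \ref{lem:C1} and \ref{lem:C2} apply with $h=\psi(\cdot,u)$. This recovers \cite[Proposition 1.2]{DLN}.
\end{remark}

\begin{remark}
The authors of \cite{DLN} note that their argument depends on a special property of the family $(f_t,\Gamma_t)$, and that it is unclear whether it extends to other families. Our proof uses only (F1), (F2) and the common subsolution, once $f(\one)$ in \eqref{trace} is replaced by $\min_tf_t(\one)$. Theorem \ref{thm} therefore holds for any family of pairs $(f_t,\Gamma_t)$ satisfying the assumptions made on $(f,\Gamma)$, provided that $f_t$, extended by zero, is jointly continuous in $(t,\lambda)$ and that $\uu$ is a subsolution for each member.
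\end{remark}

\end{document}
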